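\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Pfaffian line bundles in dimension $8k+2$ and the necessity of string structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QZ}{\Q/\Z}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bGa}{\boldsymbol{\Gamma}}
\newcommand{\bla}{\boldsymbol{\lambda}}
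\newcommand{\bta}{\boldsymbol{\tau}}
\newcommand{\Pfaff}{\mathtt{Pfaff}}
\newcommand{\Hom}{\mathtt{Hom}}
\newcommand{\Ext}{\mathtt{Ext}}
\newcommand{\ph}{\mathbf{ph}}
\newcommand{\cs}{\mathbf{cs}}
\newcommand{\pf}{\mathtt{pf}}
\newcommand{\tr}{\mathtt{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\OS}{\Omega^{Spin}}
\newcommand{\tOS}{\tilde\Omega^{Spin}}

\begin{document}
\maketitle

\begin{abstract}
We give a functorial differential geometric model of the Pfaffian line bundle for every family of spin manifolds of dimension $d=8k+2$ and every real twisting bundle. We then determine the real vector bundles on a target manifold whose relative Pfaffian is trivial for all families. For $d=2$ they are exactly the bundles which admit a string structure. The analogous statement for higher string structures is true for $d=10$ and $d=18$, and false for every $d\ge 26$.
\end{abstract}

\tableofcontents

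\section{Introduction}

\subsection{Pfaffians, index theory and anomalies}

A family of closed spin manifolds of dimension $d\equiv 2 \bmod 8$ and a real vector bundle on its total space determine a complex line bundle on the base, the Pfaffian of the twisted Dirac operators \cite{Fre87}. It carries a metric and a connection. One can ask for its Chern class, for its isomorphism class as a bundle with connection, or for a model of the bundle itself which is compatible with base change.

The first question is answered by the families index theorem. For determinant line bundles the second is answered by the index theorem in differential $K$-theory \cite{FL10}. A real counterpart is formulated in \cite{FH00}. Real differential indices are studied in \cite{BE23} and, for fibres of dimension divisible by eight, in \cite{Su25}.

The third question was answered by Bunke \cite{Bun11} for families of surfaces and twisting bundles with a fibrewise trivial spin structure. He identifies the relative Pfaffian with a line bundle built from Chern--Simons forms, and deduces that a geometric string structure trivialises it. This refines the sufficient conditions for anomaly cancellation of \cite{Fre86}; see \cite{Wal23} for a recent survey.

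In the present paper we remove the restrictions on the dimension and on the bundle, and we decide whether the string condition is necessary. The difficulty with necessity is that a Pfaffian only sees the transgression of a characteristic class along a fibre bundle, and transgression loses information. For instance, the corresponding converse for loop spaces in \cite{McL92} assumes a $2$-connected target. In the bordism approach to anomalies, as in \cite{GM19} and \cite{DET26}, one imposes from the outset a condition on all closed $(d+1)$-manifolds, fibred or not. Our hypothesis will only be that the line bundles are topologically trivial.

\subsection{Description of the results}

Throughout the paper $d\equiv 2\bmod 8$ and $m:=d+2$. A \emph{geometric family} $\cE$ is a bundle $\pi:E\to B$ of closed $d$-manifolds with a vertical metric, a vertical spin structure and a horizontal distribution $T^h\pi$. These data induce a connection $\nabla^{T^v\pi}$ on the vertical bundle. A \emph{geometric bundle} is a bundle with a metric and a metric connection. For a graded real geometric bundle $\bW=(\bW^+,\bW^-)$ on $E$ we put
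$$\Pfaff(\cE,\bW):=\Pfaff(\cE\otimes \bW^+)\otimes \Pfaff(\cE\otimes\bW^-)^{-1}\ .$$
A construction is \emph{functorial} if it is compatible with all cartesian diagrams of such data.

In Subsection \ref{constr} we build a functorial geometric line bundle $\bL(\cE,\bW)$. Its connection forms and transition functions are integrals of Chern--Simons forms over a sphere. No spectral theory enters.

\begin{theorem}\label{thmA}
For all geometric families $\cE$ and all graded real geometric bundles $\bW$ there is a functorial isomorphism of geometric line bundles
$$\Pfaff(\cE,\bW)\cong \bL(\cE,\bW)\ .$$
\end{theorem}

The bundle $W$ need not be orientable, and its mod $2$ index may be non-zero. The isomorphism is unique up to one phase for each deformation class of fibres, and in general we do not single out preferred phases. Under Bunke's hypothesis, and under its analogue in dimension $d$, there is also a description of the Pfaffian which involves no such choice (Corollary \ref{canon}).

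Now let $X$ be a connected manifold of the homotopy type of a finite complex. Let $\bV$ be a real geometric bundle of rank $n$ on $X$, and put $\bW_V:=(\bV,\R^n)$ and $v:=[V]-n\in KO^0(X)$. A \emph{family in $X$} is a geometric family $\cE$ with a smooth map $f:E\to X$. Its \emph{relative Pfaffian} is
$$\Pfaff(\cE,f):=\Pfaff(\cE,f^*\bW_V)\ .$$
The Atiyah--Bott--Shapiro orientation and the Kronecker pairing give a homomorphism
\begin{equation}\label{pair}
\langle v,-\rangle:\OS_m(X;\QZ)\to KO_m(*;\QZ)=\QZ\ .
\end{equation}
Let $\cP:=\R[p_1,p_2,\dots]$ with $\deg p_i=4i$. For $H\in \Omega^*(X)\otimes\cP$ we obtain a form $f^*H$ on $E$ by inserting the Pontrjagin forms of $\nabla^{T^v\pi}$. We say that a unit section $s$ of a geometric line bundle has \emph{connection form} $\omega$ if $\nabla s=-2\pi i\,\omega s$.

\begin{theorem}\label{thmB}
The following assertions are equivalent.
\begin{enumerate}
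\item[(a)] The line bundle $\Pfaff(\cE,f)$ is topologically trivial for every family in $X$ with connected fibres.
\item[(b)] The homomorphism (\ref{pair}) is zero.
\item[(c)] There exist $H\in\Omega^*(X)\otimes\cP$ of total degree $d+1$ and functorial unit sections of $\Pfaff(\cE,f)$, for all families in $X$, with connection form $\int_{E/B}f^*H$.
\end{enumerate}
\end{theorem}

A \emph{$d$-string structure} on $V$ is a lift of $v:X\to BO$ to the $(d+2)$-connected cover $BO\langle d+3\rangle$. For $d=2$ this is a string structure, including the orientation and the spin structure. For $d=10$ it is a ninebrane structure \cite{Sat14}. Geometric refinements are introduced in Definition \ref{geomstr}; they always exist.

\begin{theorem}\label{thmC}\mbox{}
\begin{enumerate}
\item A geometric $d$-string structure on $\bV$ determines sections as in (c).
\item If $d\in\{2,10,18\}$, then (a) implies that $V$ admits a $d$-string structure.
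\item For every $d\ge 26$ there is a pair $(X,V)$ which satisfies (a), (b) and (c), but admits no $d$-string structure.
\end{enumerate}
\end{theorem}

In particular, the string hypothesis in Bunke's trivialisation theorem cannot be weakened.

\begin{kor}
A real vector bundle on $X$ admits a string structure if and only if its relative Pfaffian is topologically trivial for every family of spin surfaces in $X$.
\end{kor}

Let us indicate the sources of the methods. The description of $\bL$ by local sections follows \cite{Bun11}; we apply it after a push-forward to a sphere. Theorem \ref{thmA} rests on a real version of the embedding formula of Bismut and Zhang \cite{BZ93}, see also \cite{FXZ07}. We claim no priority for this version. Our proof of it adapts a boundary theorem of Hopkins, which is used in the complex case in \cite{Klo08} and \cite{HZ13}. The main input to Theorem \ref{thmB} is the theorem of Galatius and Randal-Williams on stable moduli spaces \cite{GRW17}.

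That $KO$-classes are detected by $\QZ$-valued periods on spin cycles of unrestricted dimension is a form of Anderson duality, compare \cite{Su25}. Theorem \ref{thmC} concerns the single dimension $m$. Its threshold comes from the prime $3$. It reflects the known failure of bordism to surject onto connective $K$-homology, see \cite{JW73} and \cite{Ham09}.

\section{The bundle $\bL$}

\subsection{Chern--Simons forms and direct images}\label{direct}

Let $\bW$ be a graded real geometric bundle on a manifold $Y$. We write $\ph(\bW)$ for the difference of the Chern character forms of $\bW^\pm\otimes\C$. A \emph{trivialisation} of $\bW$ is an isometry $Q:W^+\oplus\R^j\to W^-\oplus\R^j$. We always allow $j$ to be enlarged, and we omit the trivial summands from the notation.

Let $\tilde\bW$ be the pull-back of $\bW$ to $[0,1]\times Y$, with the connection on the even part replaced by $(1-t)Q^*\nabla^-+t\nabla^+$. We put
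$$\cs(Q):=\int_{[0,1]\times Y/Y}\ph(\tilde\bW)\ ,\qquad\mbox{so that}\quad \dd\,\cs(Q)=\ph(\bW)\ .$$
The form $\hat A(\nabla)$ is defined for every linear connection $\nabla$. Connections on tangent bundles are not required to be metric.

Let $M\subset Y$ be an embedding of closed spin manifolds of codimension $8l>0$. We identify the normal bundle $p:\nu\to M$ with a tubular neighbourhood, and choose a metric and a metric connection $\nabla^\nu$ on it. Let $D\subset\nu$ be the closed unit disc bundle, and let $S^\pm$ be the real spinor bundles of $\nu$. Clifford multiplication by $x/|x|$ is an isometry $\sigma:p^*S^+\to p^*S^-$ away from the zero section.

Fix a function $\chi$ which vanishes near $0$ and equals $1$ on $[1/2,\infty)$. We give $p^*S^-$ the pulled back connection $\nabla^-$, and $p^*S^+$ the connection
$$(1-\chi(|x|))\,p^*\nabla^{S^+}+\chi(|x|)\,\sigma^*\nabla^-\ .$$
The resulting graded bundle $\bta_\nu$, together with $\sigma$, represents the $KO$-theory Thom class. The form $\ph(\bta_\nu)$ is supported in $\frac12D$. It is the Chern--Weil image of a $Spin(8l)$-equivariant form on $\R^{8l}$, so its fibre integral is an invariant polynomial in the curvature of $\nabla^\nu$. Such a polynomial is determined by its universal cohomology class. With the usual labelling of $S^\pm$ we therefore have the equality of forms
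\begin{equation}\label{thom}
\int_{\nu/M}\ph(\bta_\nu)=\hat A(\nabla^\nu)^{-1}\ .
\end{equation}

For a graded geometric bundle $\bW$ on $M$ put $\bT:=\bta_\nu\otimes p^*\bW$. Outside $\frac12D$ the maps $\sigma^{\pm1}\otimes 1$ form a parallel isometry $T^+\to T^-$, again denoted by $\sigma$.

\begin{ddd}
A direct image of $\bW$ is a graded geometric bundle $\bF$ on $Y$ together with an isomorphism $\bF_{|D}\cong \bT\oplus(\bG,\bG)$ for some geometric bundle $\bG$, and an extension of $\sigma\oplus 1$ to a parallel isometry $F^+\to F^-$ over $Y\setminus\frac12D$. It is called standard if $F^-=Y\times\R^r$ as a euclidean bundle.
\end{ddd}

A standard direct image amounts to an isometric embedding of $T^-_{|D}$ into $D\times\R^r$, and a metric connection on $Y\times \R^r$ which preserves this subbundle and induces its given connection. The bundle $F^+$ is then obtained by replacing $T^-$ with $T^+$ over $D$. Hence standard direct images exist, and for $r\to\infty$ they form a contractible space. Every direct image becomes standard after adding a bundle of the form $(\bG',\bG')$.

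The connection $\nabla^\nu$ identifies $TY_{|D}$ with $p^*(TM\oplus\nu)$. We call a connection $\nabla^Y$ on $TY$ \emph{adapted} to a connection $\nabla^M$ on $TM$ if it restricts to $p^*(\nabla^M\oplus\nabla^\nu)$ on $D$.

All of this makes sense for a fibrewise embedding of bundles over $B$, with vertical tangent bundles in place of tangent bundles. For adapted connections (\ref{thom}) gives
\begin{equation}\label{rr}
\int_{Y/B}\hat A(\nabla^Y)\,\ph(\bF)=\int_{M/B}\hat A(\nabla^M)\,\ph(\bW)\ .
\end{equation}

\subsection{The construction of $\bL$}\label{constr}

We fix $(\cE,\bW)$ and put
$$\Omega:=\frac12\Big[\int_{E/B}\hat A(\nabla^{T^v\pi})\,\ph(\bW)\Big]_2\in\Omega^2(B)\ ,$$
where $[\dots]_i$ denotes the component of degree $i$. Let $N:=9d$ and $S^N:=\R^N\cup\{\infty\}$. Since $N\equiv 2\bmod 8$, we have
\begin{equation}\label{bott}
\pi_N(BO)=\Z/2\ ,\qquad \pi_{N+1}(BO)=0\ ,\qquad\pi_{N+2}(BO)\cong\Z\ .
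\end{equation}
The last isomorphism is given by $\frac12\int\ph$.

Let $\bGa^+$ be the real bundle underlying the complex half-spinor bundle of the round sphere $S^N$. Let $\bGa^-$ be the trivial bundle with fibre $\Gamma^+_\infty$. Then $\bGa$ represents the generator of $\pi_N(BO)$. Moreover $\ph(\bGa)=0$ as a form, since invariant forms on $S^N$ only exist in the degrees $0$ and $N$.

An \emph{embedding datum} $e$ over $U\subseteq B$ consists of
\begin{enumerate}
\item a fibrewise embedding $E_U\subset U\times\R^N$ with a tubular neighbourhood, and a metric and metric connection on the normal bundle,
\item a connection $\nabla$ on the vertical bundle of $U\times S^N$ adapted to $\nabla^{T^v\pi}$,
\item a standard direct image $\bF$ of $\bW$ on $U\times S^N$.
\end{enumerate}
Over a point these data form a $2$-connected space, because $N\ge 2d+4$. In particular, the class $\epsilon\in\{0,1\}$ of $F$ in $\pi_N(BO)$ is a well-defined locally constant function on $B$.

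\begin{ddd}
A chart $q=(e,Q)$ over $U$ is an embedding datum together with a trivialisation $Q$ of $\bF\oplus\epsilon\bGa$ which is the given one on $U\times\{\infty\}$. We associate to it the form
\begin{equation}\label{omega}
\omega_q:=\frac12\Big[\int_{U\times S^N/U}\hat A(\nabla)\,\cs(Q)\Big]_1\in\Omega^1(U)\ .
\end{equation}
\end{ddd}

By (\ref{rr}) we have $\dd\omega_q=\Omega$. By (\ref{bott}) the charts over a point form a non-empty connected space. So charts exist whenever $U$ has the homotopy type of a $1$-complex. Furthermore, two charts $q,q'$ over a contractible set $U$ are joined by a chart $\tilde q$ for the pull-back of $(\cE,\bW)$ to $[0,1]\times U$. We define
\begin{equation}\label{trans}
c(q',q):=\exp\Big(-2\pi i\int_{[0,1]\times U/U}\omega_{\tilde q}\Big)\ .
\end{equation}

\begin{lem}\label{disc}
Let $B=D^2$, let $e$ be an embedding datum over $D^2$, and let $Q$ complete it to a chart $q$ over $S^1$. Let $o(Q)\in\pi_{N+2}(BO)\cong\Z$ be the obstruction to extending $Q$ over $D^2$. Then
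$$\int_{D^2}\Omega-\int_{S^1}\omega_q=o(Q)\ .$$
\end{lem}
\begin{proof}
The obstruction is the class of $F\oplus\epsilon\Gamma$, with its given trivialisations, in
$$KO^0\big(D^2\times S^N,\ S^1\times S^N\cup D^2\times\{\infty\}\big)\ .$$
Relative to $S^1\times S^N$, its Pontrjagin character is represented by the pair $(\ph(\bF),\cs(Q))$. By (\ref{rr}) the left-hand side of the assertion is one half of the evaluation of this class, multiplied by $[\hat A(\nabla)]$, on the fundamental class. Finally $[\hat A(\nabla)]=1$, since $TS^N$ is stably trivial.
\end{proof}

Two choices of $\tilde q$ give, at each point of $U$, a chart over $S^1$ for a constant family. Its embedding datum extends over $D^2$, and $\Omega=0$ for a constant family. By Lemma \ref{disc} the function (\ref{trans}) is therefore independent of $\tilde q$.

Concatenation of paths proves the cocycle relation. Since $\dd\omega_{\tilde q}$ is pulled back from $U$, Stokes' theorem gives
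$$\dd\log c(q',q)=-2\pi i(\omega_{q'}-\omega_q)\ .$$

\begin{ddd}
The geometric line bundle $\bL=\bL(\cE,\bW)$ has one unit section $s_q$ for each chart $q$. The connection form of $s_q$ is $\omega_q$, and $s_{q'}=c(q',q)s_q$ on contractible open sets on which both charts are defined.
\end{ddd}

Charts pull back along maps of base manifolds, and (\ref{omega}) is natural. So $\bL$ is functorial.

\subsection{The first Chern class}

Let $B$ be connected and pointed, and let $u\in KO^{-d}(B)$. After subtracting a constant class, $u$ is a map $\Sigma^\infty B\to\Sigma^{-d}KO$. Since $KO_{d+1}=0$, it lifts uniquely to the $1$-connected cover of $\Sigma^{-d}KO$. The lowest homotopy group of this cover is $\pi_2=KO_m=\Z$. We thus get a class $\pf(u)\in H^2(B;\Z)$, the primary obstruction to a null-homotopy.

\begin{lem}\label{c1}
We have $c_1(L)=\pf(\pi_![W])$, where $\pi_!$ is the topological push-forward.
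\end{lem}
\begin{proof}
Triangulate $B$. Choose $e$ near the $2$-skeleton, and complete it to a chart $q=(e,Q)$ near the $1$-skeleton. By the definition of $\pi_!$, the bundle $F\oplus\epsilon\Gamma$ represents the reduced part of $\pi_![W]$. The cochain which assigns $o(Q)$ to a $2$-simplex therefore represents $\pf(\pi_![W])$. The left-hand side in Lemma \ref{disc} is the obstruction to extending $s_q$ over the simplex, and this cochain represents $c_1(L)$.
\end{proof}

\section{The Pfaffian}

\subsection{Curvature, holonomy and local sections}

Let $M$ be a closed spin manifold of dimension $\equiv3\bmod 8$, with a connection $\nabla^M$ on $TM$ and a graded real geometric bundle $\bW$. Choose a Riemannian metric. Let $\eta$ and $\kappa$ be the $\eta$-invariant and the kernel dimension of the Dirac operator twisted by $\bW^+$, minus those for $\bW^-$. The spinors are quaternionic, so $\kappa$ is even. Let $\tilde A$ be the transgression form with $\dd\tilde A=\hat A(\nabla^M)-\hat A(\nabla^{LC})$. We put
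$$\xi(M,\bW):=\frac{\eta+\kappa}{4}+\frac12\int_M\tilde A\,\ph(\bW)\in\R/\Z\ .$$

Suppose that $M=\partial Z$, and that the spin structure, the bundle and the connections extend over $Z$. The index in the theorem of \cite{APS75} is even, because the boundary value problem is quaternionic. Hence
\begin{equation}\label{aps}
\xi(\partial Z,\bW)=\frac12\int_Z\hat A(\nabla^Z)\,\ph(\bW)\quad\mbox{in }\R/\Z\ .
\end{equation}
In particular, $\xi$ does not depend on the Riemannian metric.

Let $\bla$ be a graded geometric bundle on the round sphere $S^8$ which represents the Bott generator, with $\int\ph(\bla)=1$. Under the product with $(S^8,\bla)$, separation of variables shows that $\eta$ is unchanged and $\kappa$ is multiplied by an odd integer. The integral term is unchanged as well. Therefore
\begin{equation}\label{prod}
\xi(M\times S^8,\bW\otimes\bla)=\xi(M,\bW)\ .
\end{equation}

We use two facts about the Pfaffian. They are the Pfaffian versions of the theorems of Bismut and Freed \cite{BF86}, see \cite[Sec.~3]{Fre87} and \cite[\S3]{FW99}. Conventions in the literature differ by passing to the dual bundle, and ours is fixed by (P1).
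\begin{enumerate}
\item[(P1)] The first Chern form of $\Pfaff(\cE,\bW)$ is $\Omega$.
\item[(P2)] If $B=S^1$, then the holonomy of $\Pfaff(\cE,\bW)$ is $\exp(2\pi i\,\xi(E,\bW))$. Here $S^1$ has the bounding spin structure, and $\nabla^E$ is the sum of $\nabla^{T^v\pi}$ and the trivial connection on $T^h\pi$.
\end{enumerate}
Usually (P2) is stated as an adiabatic limit of $(\eta+\kappa)/4$. The two statements agree: the Levi-Civita connections converge to a strictly triangular perturbation of $\nabla^E$, so that $\tilde A$ tends to zero.

\begin{lem}\label{sec}
A trivialisation $Q$ of $\bW$ on $E$ determines a functorial unit section $t_Q$ of $\Pfaff(\cE,\bW)$ with connection form
$$\omega_Q:=\frac12\Big[\int_{E/B}\hat A(\nabla^{T^v\pi})\,\cs(Q)\Big]_1\ .$$
\end{lem}
\begin{proof}
Consider the Pfaffian of $\tilde\bW$ over $[0,1]\times B$. At $t=0$ the map $Q$ is an isomorphism of geometric bundles, so it provides a parallel unit section over $\{0\}\times B$. Extend this section by parallel transport in $t$, and let $t_Q$ be its value at $t=1$. The connection form $\omega$ of the extension has no $\dd t$-component and vanishes at $t=0$. Now integrate $\partial_t\omega=\iota_{\partial_t}\dd\omega$ and use (P1).
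\end{proof}

\begin{kor}\label{canon}
Assume that $[W]$ has rank zero and is given a lift to the $(d+1)$-connected cover of $BO$. Then $\Pfaff(\cE,\bW)$ is canonically isomorphic to the following bundle. Its local sections are indexed by the trivialisations $Q$ of $\bW_{|E_U}$ which come from null-homotopies of the lift. Their connection forms are the $\omega_Q$, and the transition functions are $\exp(-2\pi i\int_{[0,1]\times U/U}\omega_{\tilde Q})$ for homotopies $\tilde Q$.
\end{kor}
\begin{proof}
If $U$ is contractible, then $E_U$ is equivalent to a $d$-complex. So null-homotopies of the lift exist and are unique up to homotopy. Use the sections $t_Q$. Their quotients are obtained by applying Lemma \ref{sec} to $\tilde Q$.
\end{proof}

For $d=2$ the lift is a spin structure. Up to sign conventions, the bundle in the corollary is then the one constructed in \cite{Bun11}.

\subsection{An embedding formula}

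We need Anderson duality for $KO$ (\cite{And69}, see also \cite{HS14}). For every spectrum $Z$ and $j\equiv 4\bmod 8$ the Kronecker pairing gives an exact sequence
\begin{equation}\label{anderson}
0\to\Ext(KO_{j-1}(Z),\Z)\to KO^0(Z)\to\Hom(KO_j(Z),\Z)\to0\ .
\end{equation}
For finite $Z$ the duality also says that a class in $KO^0(Z)$ vanishes if it pairs trivially with $KO_j(Z;\QZ)$.

\begin{lem}\label{vanish}
If $G=Spin(8a)\times Spin(8l)$ and $i\equiv3\bmod8$, then $KO_i(BG)=0$.
\end{lem}
\begin{proof}
All complex representations of $G$ are of real type. The completion theorem \cite{AS69} therefore gives $KO^0(BG)\cong K^0(BG)$. The Chern character is injective on this group, because $G$ is connected \cite{AH61}. So the right-hand map of (\ref{anderson}) is injective, and $\Ext(KO_i(BG),\Z)=0$.

The rational homology of $BG$ lies in degrees divisible by four, so $KO_i(BG)$ is a torsion group. Hence the $\Ext$-group equals $\Hom(KO_i(BG),\QZ)$, and $KO_i(BG)=0$.
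\end{proof}

\begin{prop}\label{embed}
Let $M\subset Y$ be as in Subsection \ref{direct}, with adapted connections and $\dim Y\equiv 3\bmod 8$. If $\bF$ is a direct image of $\bW$, then $\xi(Y,\bF)=\xi(M,\bW)$.
\end{prop}
\begin{proof}
Let $\delta$ be the difference of the two sides. It does not change if we add $(\bG',\bG')$ to $\bF$, so we may assume that $\bF$ is standard.

Suppose that the triple $(Y,M,W)$ is a boundary. Then all auxiliary choices extend over the bounding triple, and $\delta=0$ by (\ref{aps}) and (\ref{rr}). Applying this to cylinders we see that $\delta$ is independent of the auxiliary choices.

Sums and opposites of direct images are direct images of the sums and opposites. So $\delta$ depends on $W$ only through the class $w\in KO^0(M)$, and it vanishes for $w=0$. By the Pontrjagin--Thom construction, the bordism group of triples $(Y,M,w)$ with $\dim Y=i$, modulo the triples with $w=0$, is
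$$G_i:=\tOS_i\big(MSpin(8l)\wedge(\Z\times BO)\big)\ .$$
Thus $\delta$ is a homomorphism $G_i\to\R/\Z$.

The Bott map $S^8\wedge(\Z\times BO)\to\Z\times BO$ induces the map $G_i\to G_{i+8}$ which sends $(Y,M,w)$ to $(Y\times S^8,M\times S^8,w\otimes\lambda)$. The bundle $\bF\otimes\bla$ is a direct image of $\bW\otimes\bla$. By (\ref{prod}) the homomorphism $\delta$ therefore factors through
$$\mathop{\mathrm{colim}}_j\,G_{i+8j}=\pi_i(MSpin\wedge MSpin(8l)\wedge KO)\cong KO_{i-8l}(BSpin\times BSpin(8l))\ ,$$
where the last step is the Thom isomorphism. Homology commutes with the colimit defining $BSpin$, so this group vanishes by Lemma \ref{vanish}.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

The next lemma applies both to pairs $(\cE,\bW)$ and to families in $X$. Two such objects over a point are \emph{deformation equivalent} if they are isomorphic to the ends of an object over $[0,1]$.

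\begin{lem}\label{descent}
Let $\Delta$ be a functorial geometric line bundle whose holonomy is trivial for all objects over $S^1$. Then $\Delta$ has a functorial parallel unit section. Such a section is determined by its values at one object in each deformation class, and these values can be prescribed.
\end{lem}
\begin{proof}
Choose a representative $x_0$ of each class and a unit vector in $\Delta(x_0)$. For $x$ in the class of $x_0$ define $s(x)$ by parallel transport along a deformation from $x_0$ to $x$. After reparametrisation, deformations are constant near their ends. Two of them then glue to an object over $S^1$, so $s(x)$ is well defined.

For an object over $B$, the vectors so obtained are related by parallel transport along every smooth path in $B$. They thus form a smooth parallel section. Functoriality and uniqueness are clear from the construction.
\end{proof}

We apply the lemma to $\Delta:=\Pfaff\otimes\bL^{-1}$. Let $B=S^1$, and choose a chart $q$ over all of $S^1$. The holonomy of $\bL$ is $\exp(2\pi i\int_{S^1}\omega_q)$.

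On $Y:=S^1\times S^N$ choose a horizontal distribution which on $D$ is the lift of $T^h\pi$ by $\nabla^\nu$. Let $\nabla^Y$ be the sum of $\nabla$ and the trivial connection on this distribution. It is adapted to $\nabla^E$, and $\hat A(\nabla^Y)=\hat A(\nabla)$. Applying (\ref{aps}) to $D^2\times S^N$ we get $\xi(Y,\bGa)=0$. Therefore
$$\xi(E,\bW)=\xi(Y,\bF\oplus\epsilon\bGa)=\frac12\int_Y\hat A(\nabla)\,\cs(Q)=\int_{S^1}\omega_q\quad\mbox{in }\R/\Z\ .$$
The first equality follows from Proposition \ref{embed}, and the second is (\ref{aps}) for $[0,1]\times Y$. By (P2) the holonomy of $\Delta$ is trivial. The section provided by Lemma \ref{descent} is the required isomorphism. \qed

\section{Trivialisations of the relative Pfaffian}

\subsection{Realisation of bordism classes by families}

Let $MT:=MTSpin(d)$ be the Thom spectrum of the negative of the universal bundle on $BSpin(d)$. Let $\rho:MT\to\Sigma^{-d}MSpin$ be the stabilisation. A family in $X$ has a Pontrjagin--Thom map $\Sigma^\infty B_+\to MT\wedge X_+$. Its composition with $\rho$ induces, for every coefficient group $A$, a transfer
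$$\tr:\pi_i^s(B_+;A)\to\OS_{d+i}(X;A)\ .$$
For $A=\Z$ it sends a framed manifold $\gamma:S\to B$ to $\gamma^*E\to X$. We choose base points in $X$ and $B$ and regard the reduced groups as direct summands.

\begin{lem}\label{step1}
The map $\rho_*:\pi_2(MT\wedge X;\QZ)\to\tOS_m(X;\QZ)$ is surjective.
\end{lem}
\begin{proof}
Let $C$ be the cofibre of $\rho$. By the Thom isomorphism, $H_i(C)\cong H_{d+i}(BSpin,BSpin(d))$. Since $d$ is even, $C$ is $0$-connected and $\pi_1(C)\cong\Z$. The boundary of a generator in $H_d(BSpin(d))$ is represented by the classifying map of $TS^d$.

The Euler class defines a homomorphism $\pi_0(MT)\to\Z$ which takes the value $\pm2$ on the image of this generator. Its reduction modulo $2$ is the number $w_d$, which factors through $\OS_d$. There it vanishes, because closed oriented manifolds of dimension $\equiv 2\bmod 4$ have even Euler characteristic. Half of the Euler number therefore splits the boundary map $\pi_1(C)\to\pi_0(MT)$. Consequently
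\begin{equation}\label{inj}
\pi_1(C;\QZ)=\pi_1(C)\otimes\QZ\to\pi_0(MT;\QZ)
\end{equation}
is injective.

The obstruction to lifting $x\in\tOS_m(X;\QZ)$ lies in
$$\pi_2(C\wedge X;\QZ)\cong H_1(X;\Z)\otimes\QZ\ .$$
It is natural in $X$, and elements of this group are detected by maps $X\to S^1$. For $X=S^1$ the obstruction lies in the kernel of (\ref{inj}), so it vanishes.
\end{proof}

We now recall the result of Galatius and Randal-Williams \cite[Thm.~1.5]{GRW17}, which holds in all even dimensions $d\ge 2$. Let $\theta:R\to BO(d)$ be a map with $R$ connected. Consider the moduli space of compact $\theta$-manifolds $Z$ with boundary $S^{d-1}$, with a fixed $\theta$-structure on the boundary, such that $Z\to R$ is $d/2$-connected. Assume that it is not empty. Form the homotopy colimit $\mathcal N_\infty$ under repeated gluing of $([0,1]\times S^{d-1})\sharp(S^{d/2}\times S^{d/2})$, equipped with admissible $\theta$-structures. Then the map $\mathcal N_\infty\to\Omega^\infty MT\theta$ defined by the Pontrjagin--Thom equivalence of \cite{GMTW09} is an isomorphism in integral homology.

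\begin{prop}\label{real}
For every $x\in\tOS_m(X;\QZ)$ there exist a family in $X$, with connected fibres and connected base $B$, and a class $b\in\tilde\pi^s_2(B;\QZ)$ such that $\tr(b)=x$.
\end{prop}
\begin{proof}
Take $R:=BSpin(d)\times X$, so that $MT\theta=MT\wedge X_+$. There is a closed spin $d$-manifold $M$ with a map to $X$ such that $M\to BSpin\times X$ is $d/2$-connected. For $d=2$ take a connected surface whose fundamental group surjects onto $\pi_1(X)$. For $d\ge10$ use surgery below the middle dimension \cite[Prop.~4]{Kre99}. Since $BSpin(d)\to BSpin$ is $d$-connected, the map $M\to R$ is $d/2$-connected too.

This remains true after removing a disc, on which we may assume that the map to $X$ is constant. So the theorem applies. We let the maps to $X$ be constant on all glued cobordisms. Then the boundary structure at every stage extends over a disc.

By Lemma \ref{step1} the class $x$ comes from $\pi_2(MT\theta;\Z/j)$ for some $j$. An element of this group is a pointed map from the Moore space $S^1\cup_je^2$ to the base point component $\Omega_0^\infty MT\theta$. Hence $x$ is the image of a class in $\tilde\pi_2^s(\Omega_0^\infty MT\theta;\QZ)$ under the evaluation map $\Sigma^\infty\Omega_0^\infty MT\theta\to MT\theta$.

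A homology equivalence is a stable equivalence. So this class comes from a class $b\in\tilde\pi^s_2(B;\QZ)$, where $B$ is a connected finite complex mapping to a finite stage of $\mathcal N_\infty$. Replace $B$ by a homotopy equivalent manifold, close up the fibres of the classified bundle by discs, and choose a geometry. We obtain a family in $X$. Its Pontrjagin--Thom map $B\to\Omega^\infty MT\theta$ differs from the given map by the addition of a constant. A constant acts trivially on the reduced class $b$. Hence $\tr(b)=x$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

We write $\mu$ for the natural maps from stable homotopy, spin bordism and connective $K$-homology to ordinary homology. We write $\partial$ for the Bockstein operator from $\QZ$-coefficients to integral coefficients.

Let $(\cE,f)$ be a family in $X$ over a connected base, and let $b\in\tilde\pi_2^s(B;\QZ)$. Up to a universal sign we have
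\begin{equation}\label{key}
\langle c_1(\Pfaff(\cE,f)),\mu(b)\rangle=\langle\pf(\pi_!f^*v),\mu(b)\rangle=\langle\pi_!f^*v,b\rangle=\langle v,\tr(b)\rangle\ .
\end{equation}
The first equality follows from Theorem \ref{thmA} and Lemma \ref{c1}. The second holds because the maps from the $1$-connected cover of $\Sigma^{-d}KO$ to $\Sigma^2H\Z$ and to $\Sigma^{-d}KO$ are isomorphisms on $\pi_2(-;\QZ)$. The third is the definition of $\pi_!$.

\medskip\noindent
(a) $\Rightarrow$ (b). By Proposition \ref{real} and (\ref{key}), the pairing vanishes on $\tOS_m(X;\QZ)$. It vanishes on $\OS_m(*;\QZ)$ since $v$ has rank zero.

\medskip\noindent
(b) $\Rightarrow$ (c). Integration identifies the cohomology of $\Omega^*(X)\otimes\cP$ in total degree $i$ with $\Hom(\OS_i(X),\R)$. The closed element
$$\Theta:=\frac12[\ph(\bW_V)\otimes\hat A]_m$$
represents the integral pairing $\langle v,-\rangle:\OS_m(X)\to\Z$. By (b) this pairing is divisible by every integer, so it is zero. Choose $H_0$ with $\dd H_0=\Theta$. By (\ref{aps}) the formula
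$$\psi(M,f):=\xi(M,f^*\bW_V)-\int_Mf^*H_0$$
defines a homomorphism $\psi:\OS_{d+1}(X)\to\R/\Z$. It vanishes if $f$ is constant.

By (P1) the connection $\nabla+2\pi i\int_{E/B}f^*H_0$ on $\Pfaff(\cE,f)$ is flat. By (P2) its holonomy is the exponential of
$$\psi\circ\tr:H_1(B;\Z)=\tilde\pi_1^s(B)\to\R/\Z\ .$$
The Chern class of a flat line bundle is, up to sign, the Bockstein of its holonomy. So (\ref{key}) gives
$$\psi(\partial\,\tr(b))=\psi(\tr(\partial b))=\pm\langle v,\tr(b)\rangle=0\ .$$
By Proposition \ref{real} every torsion element of $\tOS_{d+1}(X)$ has the form $\partial\,\tr(b)$. Thus $\psi$ vanishes on the torsion subgroup of the finitely generated group $\OS_{d+1}(X)$.

It follows that $\psi$ lifts to a real-valued homomorphism. Represent the lift by a closed element $H_1$, and put $H:=H_0+H_1$. The connection $\nabla+2\pi i\int_{E/B}f^*H$ has trivial holonomy for all families in $X$. The parallel sections given by Lemma \ref{descent} satisfy (c).

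\medskip\noindent
The implication (c) $\Rightarrow$ (a) is clear. \qed

\section{String structures}

\subsection{The section associated to a geometric $d$-string structure}

\begin{ddd}\label{geomstr}
A geometric $d$-string structure on $\bV$ consists of an open subset $X_0\subseteq X$ such that $(X,X_0)$ is $m$-connected, a trivialisation $Q$ of $\bW_V$ on $X_0$, and forms $h_{4i-1}\in\Omega^{4i-1}(X)$ for $4\le 4i\le m$ such that
$$\dd h_{4i-1}=\frac12[\ph(\bW_V)]_{4i}\ ,\qquad (h_{4i-1})_{|X_0}=\frac12[\cs(Q)]_{4i-1}\ .$$
We write $h:=\sum_i h_{4i-1}$.
\end{ddd}

A $d$-string structure exists if and only if $v$ vanishes on the $m$-skeleton of $X$. Indeed, $BO\langle m+1\rangle$ and the quotient of $X$ by its $m$-skeleton are both $m$-connected.

Given such a structure, we obtain $Q$ on a closed regular neighbourhood $X_1$ of the $m$-skeleton of a triangulation. Since $H^j(X,X_1;\R)=0$ for $j\le m$, the primitives $\frac12[\cs(Q)]_{4i-1}$ extend to primitives on $X$. Taking for $X_0$ the interior of $X_1$ we get a geometric refinement.

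\begin{prop}\label{strsec}
A geometric $d$-string structure determines functorial unit sections of $\Pfaff(\cE,f)$ with connection form
$$\omega:=\Big[\int_{E/B}\hat A(\nabla^{T^v\pi})\,f^*h\Big]_1\ .$$
\end{prop}
\begin{proof}
The connection $\nabla':=\nabla+2\pi i\omega$ is flat by (P1). If $f$ takes values in $X_0$, then the section $t_{f^*Q}$ of Lemma \ref{sec} is $\nabla'$-parallel.

For a single fibre $f:M\to X$ choose a homotopy from $f$ to a map $f_1:M\to X_0$, and transport $t_{f_1^*Q}$ back to $f$ using $\nabla'$. Since $(X,X_0)$ is $m$-connected, any two such homotopies are homotopic through homotopies which start at $f$ and end in $X_0$. The resulting vector is therefore independent of the choice.

Locally on $B$ the homotopies can be chosen smoothly. So these vectors form a smooth $\nabla'$-parallel section, which is functorial by construction.
\end{proof}

\subsection{Spin bordism and $KO$-homology in low degrees}

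Let $Z$ be a finite complex of dimension at most $m$, and let $y\in H^m(Z;\Z)$. By Hopf's theorem $y$ corresponds to a map $Z\to S^m$. Let $[y]\in KO^0(Z)$ be the pull-back of the generator of $\widetilde{KO}^0(S^m)$. By naturality
\begin{equation}\label{top}
\langle[y],x\rangle=\langle y,\mu(x)\rangle\quad\mbox{for }x\in ko_m(Z;\QZ)\ .
\end{equation}

The class $[y]$ vanishes if and only if $y$ is killed in the Atiyah--Hirzebruch spectral sequence. Localised at $3$, the coefficients of $KO$ are $\Z_{(3)}$ in the degrees divisible by four, and zero otherwise. So only the differentials $d_{4i+1}$ occur, and $d_5$ is a unit multiple of $\beta P^1$. We write $\beta$ for both the integral and the mod $3$ Bockstein operator, and we use models of finite type for Eilenberg--MacLane spaces.

\begin{lem}\label{kz3}
For $K:=K(\Z,3)$ the map $\mu:ko_{20}(K;\Z/3^\infty)\to H_{20}(K;\Z/3^\infty)$ is zero.
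\end{lem}
\begin{proof}
We work $3$-locally. Every class in the source comes from the skeleton $K^{(20)}$, and the target is detected by $H^{20}(K;\Z_{(3)})$. By (\ref{top}) it suffices to show that this group is killed in the spectral sequence of $K^{(21)}$.

By \cite{Car55}, in the relevant range $H^*(K;\F_3)$ is the free graded commutative algebra on
$$\iota\ ,\quad x_7=P^1\iota\ ,\quad y_8=\beta x_7\ ,\quad x_{19}=P^3x_7\ ,\quad y_{20}=\beta x_{19}\ .$$
The groups $H^j(K;\Z_{(3)})$ for $j=8,12,16,20$ are therefore $\Z/3$, $0$, $\Z/3$, $\Z/3$. The generators are $y_8$, $y_8^2$ and $y_{20}$. Since $P^1y_8=0$ for degree reasons, we have $d_5\iota=\pm y_8$ and $d_5(\iota y_8)=\pm y_8^2$. Thus the class $3\iota$ either kills $y_{20}$ or is a permanent cycle on $K^{(21)}$.

Suppose that it is a permanent cycle. The rational cohomology of $K$ vanishes above degree $3$. So there is a class in $KO^{-1}(K^{(21)})_{(3)}$ with character $3c\iota$ for a unit $c\in\Z_{(3)}$. Complexify it, and pull it back along the map $\Sigma\C P^9\to K^{(21)}$ given by the generator $z\in H^2(\C P^9;\Z)$. We get an element of
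$$K^0(\C P^9)_{(3)}=\Z_{(3)}[t]/(t^{10})\ ,\qquad \mathbf{ch}(t)=e^z-1\ ,$$
with Chern character $3cz$. This element must be $3c\log(1+t)$. Its coefficient at $t^9$ is $c/3\notin\Z_{(3)}$, a contradiction.
\end{proof}

\begin{prop}\label{surj}
Let $m\in\{4,12,20\}$, and let $Z$ be a finite complex of dimension at most $m$. Then $\OS_m(Z;\QZ)\to KO_m(Z;\QZ)$ is surjective.
\end{prop}
\begin{proof}
The cofibre of $ko\to KO$ has homotopy only in degrees $\le-4$. Since $\dim Z\le m$, the map $ko_m(Z;\QZ)\to KO_m(Z;\QZ)$ is surjective. It remains to lift classes $x\in ko_m(Z;A)$ to spin bordism, where $A=\Z/p^\infty$ for a prime $p$. We localise at $p$. For $p=2$ the map $MSpin\to ko$ has a section \cite{ABP67}.

Let $p$ be odd, and let $\Phi$ be the fibre of $MSpin\to ko$. The homotopy groups of $MSpin$ and $ko$ are free and lie in degrees divisible by four. The powers of a $K3$ surface generate $\pi_*(ko)$. Hence $\pi_*(\Sigma\Phi)$ is free and lies in the degrees $4i+1$. The map
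$$(\Sigma\Phi)_m(Z;A)\to(\tau_{\le m}\Sigma\Phi)_m(Z;A)$$
is injective. So $x$ lifts if it is annihilated by the truncated boundary map
$$\varphi:ko\to\tau_{\le m}\Sigma\Phi\ .$$
The homotopy of the target lies in odd degrees $\le m-3\le17$.

The spectrum $ko$ is a sum of suspensions $\Sigma^{4i}\ell$, $i\ge0$, of the Adams summand. The cohomology $H^*(\ell;\F_p)$ is the quotient of the Steenrod algebra by the left ideal generated by $Q_0$ and $Q_1$ \cite[Part~III, \S16]{Ada74}. Its first class of odd degree is $Q_2$, in degree $2p^2-1$, and this class is a Bockstein. By obstruction theory $\varphi$ is null unless $p=3$ and $m=20$.

In the remaining case $\varphi$ lifts to $\Sigma^{17}H\pi_{16}(\Phi)$. The group $H^{17}(ko;\Z_{(3)})\cong\Z/3$ is generated by the Bockstein of a mod $3$ class, and all mod $3$ classes come from $H\Z_{(3)}$. So each component of the lift has the form $\vartheta\circ\mu$ for an operation $\vartheta:H\Z_{(3)}\to\Sigma^{17}H\Z_{(3)}$.

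It suffices to show that $\vartheta\mu(x)\in H_3(Z;A)$ vanishes. This group is detected by $H^3(Z;\Z)$, that is, by maps $g:Z\to K(\Z,3)$. By Lemma \ref{kz3} we have $g_*\vartheta\mu(x)=\vartheta\mu(g_*x)=0$.
\end{proof}

\subsection{Bundles which no Pfaffian detects}

\begin{prop}\label{counter}
Let $m\ge28$, put $s:=m-17$, and let $Z$ be the $m$-skeleton of $K:=K(\Z,s)$. There is an element of order three in $KO^0(Z)$ which pairs trivially with $\OS_m(Z;\QZ)$.
\end{prop}
\begin{proof}
Note that $s\ge11$ and $s\equiv3\bmod8$. Let $J\subseteq H^m(K;\Z)\subseteq H^m(Z;\Z)$ be generated by $\beta P^4\iota$ and $\beta P^3P^1\iota$. The two operations are admissible and have excess less than $s$. So their values are linearly independent modulo $3$ by \cite{Car55}, and $J\cong(\Z/3)^2$.

We first show that $[y]\ne0$ for some $y\in J$. Up to degree $s+13$ the reduced mod $3$ cohomology of $K$ has the basis
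$$\iota\ ,\quad P^i\iota\ ,\quad\beta P^i\iota\qquad(i=1,2,3)\ ,$$
since $\iota^2=0$ and the first non-zero product has degree $2s+4>s+13$. The Bockstein is injective in the degrees $s+4i$. Hence $H^{s+4i}(K;\Z_{(3)})=0$ for $i=1,2,3$.

The only differential which can hit $H^m(Z;\Z_{(3)})$ is therefore $d_{17}$. It is defined on a subgroup of $H^s(Z;\Z_{(3)})=\Z_{(3)}$. Its image is a cyclic module and cannot contain $J$.

We now show that $[y]$ pairs trivially with $\OS_m(Z;\QZ)$ for all $y\in J$. Write $y=\beta a\iota$ with a polynomial $a$ of degree $16$ in the reduced powers. Let $x\in\OS_m(Z;\QZ)$, and represent the torsion class $\partial x\in\OS_{m-1}(Z)$ by $g:M\to Z$. By (\ref{top}),
$$\langle[y],x\rangle=\pm\frac13\langle a(g^*\iota),[M]\rangle\ .$$
By the Wu formula there is an integral polynomial $w_a$ in the Pontrjagin classes, depending only on $a$, such that
$$\langle a(g^*\iota),[M]\rangle\equiv\langle w_a(M)\cup g^*\iota,[M]\rangle\pmod 3\ .$$
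The right-hand side is an integer-valued bordism invariant, so it vanishes on the torsion class $\partial x$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

The first assertion is Proposition \ref{strsec}, with $H=[h\otimes\hat A]_{d+1}$.

Let $d\in\{2,10,18\}$, and assume (a). By Theorem \ref{thmB} condition (b) holds. Let $Z$ be the $m$-skeleton of a finite complex equivalent to $X$. Then $v_{|Z}$ pairs trivially with $\OS_m(Z;\QZ)$. By Proposition \ref{surj} it pairs trivially with $KO_m(Z;\QZ)$. Anderson duality gives $v_{|Z}=0$, so $V$ admits a $d$-string structure.

Let $d\ge26$. Take a manifold $X$ which is homotopy equivalent to the complex $Z$ of Proposition \ref{counter}. Choose $V$ such that $v$ is the class constructed there. Then (b) holds, and hence so do (a) and (c). But $v\neq0$ and $\dim Z\le m$, so $V$ admits no $d$-string structure. \qed

\begin{thebibliography}{GMTW09}

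\bibitem[ABP67]{ABP67} D.~W. Anderson, E.~H. Brown, and F.~P. Peterson.
The structure of the Spin cobordism ring. {\em Ann. of Math. (2)}, 86:271--298, 1967.

\bibitem[Ada74]{Ada74} J.~F. Adams.
{\em Stable homotopy and generalised homology}. University of Chicago Press, 1974.

\bibitem[AH61]{AH61} M.~F. Atiyah and F.~Hirzebruch.
Vector bundles and homogeneous spaces. {\em Proc. Sympos. Pure Math.}, 3:7--38, 1961.

\bibitem[And69]{And69} D.~W. Anderson.
Universal coefficient theorems for $K$-theory. Mimeographed notes, Berkeley, 1969.

\bibitem[APS75]{APS75} M.~F. Atiyah, V.~K. Patodi, and I.~M. Singer.
Spectral asymmetry and Riemannian geometry. I. {\em Math. Proc. Cambridge Philos. Soc.}, 77:43--69, 1975.

\bibitem[AS69]{AS69} M.~F. Atiyah and G.~B. Segal.
Equivariant $K$-theory and completion. {\em J. Differential Geom.}, 3:1--18, 1969.

\bibitem[BE23]{BE23} D.~Berwick-Evans.
The families Clifford index and differential $KO$-theory. arXiv:2303.09091.

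\bibitem[BF86]{BF86} J.-M. Bismut and D.~S. Freed.
The analysis of elliptic families. I, II. {\em Comm. Math. Phys.}, 106:159--176 and 107:103--163, 1986.

\bibitem[Bun11]{Bun11} U.~Bunke.
String structures and trivialisations of a Pfaffian line bundle. {\em Comm. Math. Phys.}, 307:675--712, 2011. arXiv:0909.0846.

\bibitem[BZ93]{BZ93} J.-M. Bismut and W.~Zhang.
Real embeddings and eta invariants. {\em Math. Ann.}, 295:661--684, 1993.

\bibitem[Car55]{Car55} H.~Cartan.
{\em Alg\`ebres d'Eilenberg--MacLane et homotopie}. S\'eminaire Henri Cartan 7, 1954/55.

\bibitem[DET26]{DET26} M.~Delgado, L.~Eberhardt, and M.~Toma\v{s}evi\'c.
What makes spacetime spin in string theory? arXiv:2606.18380.

\bibitem[FH00]{FH00} D.~S. Freed and M.~J. Hopkins.
On Ramond--Ramond fields and $K$-theory. arXiv:hep-th/0002027.

\bibitem[FL10]{FL10} D.~S. Freed and J.~Lott.
An index theorem in differential $K$-theory. {\em Geom. Topol.}, 14:903--966, 2010.

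\bibitem[Fre86]{Fre86} D.~S. Freed.
Determinants, torsion, and strings. {\em Comm. Math. Phys.}, 107:483--513, 1986.

\bibitem[Fre87]{Fre87} D.~S. Freed.
On determinant line bundles. In {\em Mathematical aspects of string theory}, pages 189--238. World Scientific, 1987.

\bibitem[FW99]{FW99} D.~S. Freed and E.~Witten.
Anomalies in string theory with D-branes. {\em Asian J. Math.}, 3:819--851, 1999.

\bibitem[FXZ07]{FXZ07} H.~Feng, G.~Xu, and W.~Zhang.
Real embeddings, $\eta$-invariant and Chern--Simons current. arXiv:0707.4219.

\bibitem[GM19]{GM19} I.~Garc\'ia-Etxebarria and M.~Montero.
Dai--Freed anomalies in particle physics. {\em J. High Energy Phys.}, 08:003, 2019.

\bibitem[GMTW09]{GMTW09} S.~Galatius, I.~Madsen, U.~Tillmann, and M.~Weiss.
The homotopy type of the cobordism category. {\em Acta Math.}, 202:195--239, 2009.

\bibitem[GRW17]{GRW17} S.~Galatius and O.~Randal-Williams.
Homological stability for moduli spaces of high dimensional manifolds. II. {\em Ann. of Math. (2)}, 186:127--204, 2017.

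\bibitem[Ham09]{Ham09} I.~Hambleton.
Surgery obstructions on closed manifolds and the inertia subgroup. arXiv:0905.0104.

\bibitem[HS14]{HS14} D.~Heard and V.~Stojanoska.
$K$-theory, reality, and duality. {\em J. K-Theory}, 14:526--555, 2014.

\bibitem[HZ13]{HZ13} F.~Han and W.~Zhang.
$\eta$-invariant and modular forms. arXiv:1312.7494.

\bibitem[JW73]{JW73} D.~C. Johnson and W.~S. Wilson.
Projective dimension and Brown--Peterson homology. {\em Topology}, 12:327--353, 1973.

\bibitem[Klo08]{Klo08} K.~Klonoff.
{\em An index theorem in differential $K$-theory}. PhD thesis, University of Texas at Austin, 2008.

\bibitem[Kre99]{Kre99} M.~Kreck.
Surgery and duality. {\em Ann. of Math. (2)}, 149:707--754, 1999.

\bibitem[McL92]{McL92} D.~A. McLaughlin.
Orientation and string structures on loop space. {\em Pacific J. Math.}, 155:143--156, 1992.

\bibitem[Sat14]{Sat14} H.~Sati.
Ninebrane structures. arXiv:1405.7686.

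\bibitem[Su25]{Su25} T.~Su.
Index invariants and eta invariants determine differential $KO$ theory in degrees that are multiples of 8. arXiv:2511.19904.

\bibitem[Wal23]{Wal23} K.~Waldorf.
String structures and loop spaces. arXiv:2312.12998.

\end{thebibliography}
\end{document}
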